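\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\inr}[2]{\langle #1, #2 \rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{\bf A sharp density threshold for orthonormal bases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We show that the largest measure of a subset of $S^{n-1}$ containing no
  orthonormal basis converges to $\operatorname{erf}(1/\sqrt2)=0.6826\ldots$
  as $n\to\infty$. The main tool is a Jensen-type inequality for the columns
  of a random orthogonal matrix, obtained by interpolation along the heat
  semi-group.
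\end{abstract}

\section{Introduction}

In~\cite{Zak}, D.~Zakharov proved that there is an absolute constant $c_0<1$
such that, for every $n\ge2$,
\begin{equation}\label{eq:zak}
  m_n:=\sup\{\sigma(A): A\subset S^{n-1}\text{ is measurable and basis-free}\}
  \le c_0 .
\end{equation}
Here $\sigma$ is the uniform probability measure on the sphere, and a set is
called \emph{basis-free} if it does not contain $n$ pairwise orthogonal
vectors. In the other direction, the band $\{x:|x_1|<n^{-1/2}\}$ is
basis-free by Parseval's identity, and its measure converges to
\[
  \theta:=2\Phi(1)-1=0.6826\ldots,
\]
where $\Phi$ denotes the standard normal distribution function. Thus
\eqref{eq:zak} is optimal apart from the value of the constant, which was
left open.

This question lies at one end of a family of problems about forbidden
orthogonal vectors. At the other end is Witsenhausen's problem~\cite{Wit},
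where orthogonal pairs are forbidden; a proof of Kalai's double cap
conjecture~\cite{Kalai} for that problem was recently posted by Ibiapina,
Gomes, Pio, Belo and Ferreira~\cite{IGPBF}. More general forbidden
configurations were studied by Castro-Silva~\cite{CS} and by Guruswami and
Li~\cite{GL}. For full bases, averaging gives only $m_n\le1-1/n$. Czifra,
D\'ucz, Madarasi, Varga and Zs\'amboki~\cite{CDMVZ} have just improved this
to $m_3\le7/11$, while in high dimensions we know of no bound better
than~\eqref{eq:zak}.

In this note we determine the sharp constant in high dimensions.

\begin{theorem}\label{thm:main}
  $\displaystyle\lim_{n\to\infty}m_n=\theta$. In particular, for every
  $\epsilon>0$ and all sufficiently large $n$, each measurable
  $A\subset S^{n-1}$ with $\sigma(A)\ge\theta+\epsilon$ contains an
  orthonormal basis.
\end{theorem}

The theorem also tells us how much of a high-dimensional sphere can be
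colored according to the Kochen--Specker rules. Such a partial coloring
consists of a measurable set with no orthogonal pair, whose measure is at
most $1/n$, and a measurable basis-free set. Hence the largest colorable
fraction tends to $\theta$, and the coloring of Appleby~\cite{App}, extended
to all dimensions by Granstr\"om~\cite{Gra}, is asymptotically optimal. We do
not determine $m_n$ for any fixed $n\ge3$, and our proof gives no rate of
convergence.

The method comes from Neeman and Paouris' proof of Ehrhard's
inequality~\cite{NP}. They encode a constraint as a degenerate coupling, run
a semi-group on each coordinate, and differentiate the expectation of a
function $J$ of the results. The derivative pairs the Hessian of $J$ with the
covariance of the coupling. A large parameter $R$ in $J$ gives it the right
sign away from the kernel of the covariance, and the sign only needs to be
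checked on a restricted set. We apply this scheme to the columns of a random
orthogonal matrix. In our case the kernel is large: it consists of symmetric
matrices of derivatives. The new observation is that, outside an
exponentially unlikely event, such a matrix can be close to the kernel only
if \emph{half of its rows} are large. The contribution of that situation is
controlled by a Brascamp--Lieb inequality.

\smallskip

In \S2 we set up the semi-group and prove the Jensen inequality. In \S3 we
deduce~\eqref{eq:zak} from it in a few lines; that deduction is the model for
the proof of Theorem~\ref{thm:main}, which occupies \S4.

\section{A Jensen inequality for orthonormal bases}

From now on all sets and functions are Borel, and $\|\cdot\|$ is the norm of
$L_2(\sigma)$. Let $P_t=e^{t\Delta}$ be the heat semi-group of $S^{n-1}$. For
$f:S^{n-1}\to[0,1]$, define the \emph{sensitivity}
\begin{equation}\label{eq:sens}
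  N_\tau(f)=\|f\|^2-\|P_\tau f\|^2=2\int_0^\tau\|\nabla P_tf\|^2\,dt .
\end{equation}
We need three standard facts:
\begin{itemize}
  \item unless $f=0$ a.e., $P_tf$ is smooth and positive for $t>0$; it tends
    in $L_2$ to $f$ as $t\to0$, and to $\int f\,d\sigma$ as $t\to\infty$;
  \item the first non-zero eigenvalue of $-\Delta$ is $n-1$, and its
    eigenfunctions are the linear functions;
  \item unless $f$ is a.e.\ constant,
    $|\nabla\Phi^{-1}(P_tf)|^2\le1/(2t)$ (Bakry and Ledoux~\cite{BL}).
\end{itemize}

Let $X_1,\dots,X_n$ be the columns of a Haar-distributed element of $O(n)$.
For $a<b$, let $L_{ab}$ be the vector field on $O(n)$ that rotates columns
$a$ and $b$ and fixes the others, so that $L_{ab}X_a=X_b$ and
$L_{ab}X_b=-X_a$. These fields preserve the Haar measure. The bi-invariant
operator $\mathcal L=\sum_{a<b}L_{ab}^2$ acts as $\Delta$ on functions of a
single column.

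Take $f_1,\dots,f_n:S^{n-1}\to[0,1]$, none of them zero a.e., and $R>0$. For
$t>0$ put
\[
  u_a=P_tf_a,\qquad W=\prod_{a=1}^nu_a(X_a)^R,\qquad\Lambda(t)=\E W,
\]
and let $v_a=(\nabla\log u_a)(X_a)$ and $V_{ab}=\inr{v_a}{X_b}$. Then
$V_{aa}=0$ and $\sum_bV_{ab}^2=|v_a|^2$. Moreover,
\[
  L_{ab}\log W=R(V_{ab}-V_{ba}),\qquad
  \partial_t\log W=\mathcal L\log W+R\sum_a|v_a|^2 .
\]
An integration by parts therefore gives
\begin{equation}\label{eq:commutation}
  \Lambda'(t)=\E\,W\Big(R\sum_a|v_a|^2-R^2\sum_{a<b}(V_{ab}-V_{ba})^2\Big).
\end{equation}

For $R=1/2$ the right hand side is non-negative. This yields the first part
of the next lemma, a Brascamp--Lieb inequality of Barthe, Cordero-Erausquin,
Ledoux and Maurey~\cite{BCLM}, who built on work of Carlen, Lieb and
Loss~\cite{CLL}. The second part is a linearized version of it.

\begin{lemma}\label{lem:bl}
  Let $n\ge3$.
  \begin{itemize}
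    \item[(a)] For bounded $h_1,\dots,h_n:S^{n-1}\to[0,\infty)$, we have
      $\E\prod_ah_a(X_a)\le\prod_a\|h_a\|$.
    \item[(b)] If $F_1,\dots,F_\ell$ are bounded functions of disjoint pairs
      of columns, then $\Var\sum_iF_i\le2\sum_i\Var F_i$.
  \end{itemize}
\end{lemma}

\begin{proof}
  For (a), normalize so that $h_a\le1$, take $f_a=h_a^2$ and $R=1/2$, and
  compare $t\to0$ with $t\to\infty$. For (b), note that $e^{t\mathcal L}F_i$
  depends on the same pair of columns as $F_i$. It converges to $\E F_i$
  because the manifold of orthonormal pairs is connected. Hence
  \[
    \Var F=2\int_0^\infty\sum_{a<b}\E(L_{ab}e^{t\mathcal L}F)^2\,dt
  \]
  holds for each $F=F_i$ and for their sum. Since $L_{ab}$ annihilates all
  but at most two of the functions $e^{t\mathcal L}F_i$, the claim follows.
\end{proof}

To find bases we need an inequality in the opposite direction, so we take $R$
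large. No value of $R$ makes the integrand of~\eqref{eq:commutation}
non-positive for every $V$, since its second term vanishes on symmetric
matrices. The following theorem bounds the resulting loss independently of
the dimension.

\begin{theorem}\label{thm:jensen}
  Let $n\ge4$, $r=\frac12\lfloor n/2\rfloor$, $R\ge2^{10}$ and $\tau>0$. For
  all $f_1,\dots,f_n:S^{n-1}\to[0,1]$,
  \[
    \Big(\E\prod_{a=1}^nf_a(X_a)^R\Big)^{1/r}\ge
    \Big(\E\prod_{a=1}^n(P_\tau f_a)(X_a)^R\Big)^{1/r}
    -\frac{2^{10}}R-\frac{400R^2}n\sum_{a=1}^nN_\tau(f_a).
  \]
\end{theorem}

\begin{proof}
  We may assume that no $f_a$ vanishes a.e. Let $q=2r=\lfloor n/2\rfloor$,
  and note that
  \[
    r\ge1,\qquad n\le5r,\qquad\binom nq\le2^{2q+1}\le64^r .
  \]
  Fix $t>0$ and put $G=G(t)=\frac1n\sum_a\|\nabla u_a\|^2$.

  Call an index $a$ \emph{exceptional} if there is a set $S$ of $q$ indices,
  containing $a$, such that
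  \begin{equation}\label{eq:exceptional}
    \sum_{b\notin S}V_{ab}^2<\frac2R|v_a|^2 .
  \end{equation}
  Condition on $X_a$, which determines $v_a$. If $v_a=0$ then $a$ is not
  exceptional. Otherwise $(V_{ab}/|v_a|)_{b\ne a}$ is uniform on $S^{n-2}$.
  For a fixed $S$, the conditional probability of~\eqref{eq:exceptional} is
  then $\P(\xi<\frac2R(\xi+\zeta))$, where $\xi$ and $\zeta$ are independent
  chi-squared variables with $n-q$ and $q-1$ degrees of freedom. This is at
  most
  \[
    \P(\xi<4\zeta/R)\le\E e^{\zeta/4-R\xi/16}
    =2^{(q-1)/2}(1+R/8)^{-(n-q)/2}\le(16/R)^r .
  \]
  Summing over $S$, we obtain
  \begin{equation}\label{eq:rare}
    \P(a\text{ is exceptional}\mid X_a)\le p:=(2^{10}/R)^r\le1 .
  \end{equation}

  Let $S_0$ consist of the $q$ indices with the largest values of $|v_a|$,
  and let $Z=\min_{a\in S_0}|v_a|^2$. Using $(x-y)^2\ge x^2/2-y^2$,
  \[
    \sum_{a<b}(V_{ab}-V_{ba})^2
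    \ge\sum_{a\in S_0}\sum_{b\notin S_0}(V_{ab}-V_{ba})^2
    \ge\frac1R\sum_{\substack{a\in S_0\\\text{not exceptional}}}|v_a|^2
      -\sum_{b\notin S_0}|v_b|^2 .
  \]
  Since $|v_b|^2\le Z$ for $b\notin S_0$, formula~\eqref{eq:commutation}
  gives
  \begin{equation}\label{eq:two-terms}
    \Lambda'(t)\le R\,\E\Big[W\sum_{a\text{ exceptional}}|v_a|^2\Big]
    +2R^2n\,\E[WZ].
  \end{equation}

  Because $u_b\le1$ for every $b$, we have
  $W|v_a|^2\le|\nabla u_a(X_a)|^2$. By~\eqref{eq:rare}, the first term
  of~\eqref{eq:two-terms} is at most $RnpG$. For the second term, observe
  that
  \[
    WZ^r\le W\prod_{a\in S_0}|v_a|
    \le\sum_{|S|=q}\,\prod_{a\in S}|\nabla u_a(X_a)| .
  \]
  By Lemma~\ref{lem:bl}(a) and Maclaurin's inequality,
  \[
    \E[WZ^r]\le\sum_{|S|=q}\,\prod_{a\in S}\|\nabla u_a\|
    \le\binom nq\Big(\frac1n\sum_a\|\nabla u_a\|\Big)^q\le(64G)^r .
  \]
  H\"older's inequality now gives $\E[WZ]\le64G\Lambda^{1-1/r}$. As
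  $p\le p^{1-1/r}$, we conclude that
  $\Lambda'\le129R^2nG(\Lambda+p)^{1-1/r}$, and so
  \[
    \frac d{dt}(\Lambda+p)^{1/r}\le645R^2G(t).
  \]
  Integrate over $(0,\tau)$ using~\eqref{eq:sens}. Since
  $\Lambda(0+)=\E\prod_af_a(X_a)^R$ and
  $(\Lambda(0+)+p)^{1/r}\le\Lambda(0+)^{1/r}+2^{10}/R$, the theorem follows.
\end{proof}

\section{A short proof of Zakharov's theorem}

Letting $\tau\to\infty$ in Theorem~\ref{thm:jensen} already
gives~\eqref{eq:zak}, in a form that counts the bases and allows a different
set for each vector. (For $n\le3$, one uses $m_n\le1-1/n$ instead.)

\begin{corollary}\label{cor:zak}
  If $n\ge4$ and $A_1,\dots,A_n\subset S^{n-1}$ have measure at least
  $1-2^{-36}$, then $\P(X_a\in A_a\text{ for all }a)\ge2^{-n/2}$.
\end{corollary}

\begin{proof}
  Take $f_a=1_{A_a}$ and $R=2^{12}$, so that $N_\tau(f_a)\le2^{-36}$. As
  $\tau\to\infty$, the first term on the right in Theorem~\ref{thm:jensen}
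  has a limit that is at least $(1-2^{-36})^{5R}\ge3/4$. Each of the two
  error terms is at most $1/4$. The probability in question is therefore at
  least $4^{-r}\ge2^{-n/2}$.
\end{proof}

\section{Proof of the sharp bound}

The preceding argument needs $A$ to be almost the whole sphere because it
compares $1_A$ with a constant. For smaller sets we will stop the semi-group
at time $\tau=s/n$, with $s$ small. This leaves two tasks. We must bound the
main term of Theorem~\ref{thm:jensen} from below by a constant that does not
depend on $R$; this is where $\theta$ appears. We must also deal with sets
whose sensitivity is not small.

\subsection{An example: quadratic cones}

If $Q$ is a quadratic form of trace zero then $\sum_aQ(X_a)=0$, and so
$\{Q>0\}$ is basis-free. The band of \S1 corresponds to $Q(x)=|x|^2-nx_1^2$.
These examples live on the kernel in~\eqref{eq:commutation}: the matrix $V$
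is symmetric when every $\log u_a$ equals $Q$. We first check that none of
them has measure above $\theta$.

Sharp inequalities for positive semi-definite Gaussian forms were found by
Sz\'ekely and Bakirov~\cite{SB}, and a non-sharp bound for indefinite forms
by He, Luo, Nie and Zhang~\cite{HLNZ}. We know of no reference for the
statement that we need. Its proof starts from the classical steepest descent
representation of the tail (see~\cite{Rice}).

\begin{lemma}\label{lem:quadratic}
  If $Q$ is a quadratic form of trace zero, then $\sigma(Q>0)\le\theta$.
\end{lemma}

\begin{proof}
  Let $S=\frac12\sum_i\lambda_i(g_i^2-1)$, where the $g_i$ are independent
  standard Gaussians and the $\lambda_i$ are non-zero. We consider two cases:
  the \emph{traceless} case $\sum_i\lambda_i=0$, and the \emph{model} case of
  a single coefficient $\lambda_1=1$. In the model case $\P(S>0)=1-\theta$.
  It suffices to show that $\P(S>0)$ is at least as large in the traceless
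  case, since we may take for $\lambda_i$ the non-zero eigenvalues of $-Q$.

  Put $\kappa(w)=-\log(1-w)-w$ and $\Psi(z)=\sum_i\kappa(\lambda_iz)$ for
  $z=x+iy$ with $y>0$. Then $\E e^{itS}=e^{\Psi(it)/2}$, and Fourier
  inversion gives
  \begin{equation}\label{eq:inversion}
    \P(S>0)=\frac12+\frac1\pi\lim_{\delta\to0}\,
    \im\int_{i\delta}^{i\infty}e^{\Psi(z)/2}\,\frac{dz}z .
  \end{equation}
  Since $\im\Psi'(z)=\sum_i\lambda_i^2y/|1-\lambda_iz|^2>0$, the function
  $\im\Psi$ is strictly increasing in $x$. Its zero set is therefore a smooth
  graph $x=x(y)$. In the traceless case this graph is defined for all $y>0$,
  because the limits of $\im\Psi$ as $x\to\pm\infty$ have opposite signs. In
  the model case it is
  \begin{equation}\label{eq:model}
    x=1-y\cot y,\qquad0<y<\pi .
  \end{equation}
  In both cases $x(y)=o(y)$ as $y\to0$, because
  $\Psi(z)=\frac12z^2\sum_i\lambda_i^2+O(|z|^3)$.

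  Along the graph, the real quantity $\rho=-\Psi(z)$ satisfies
  $d\rho/dy=|\Psi'|^2/\im\Psi'>0$. Moreover $e^{\Psi(z)/2}\to0$ as
  $|z|\to\infty$. In the traceless case this holds uniformly in the upper
  half-plane, and in the model case it holds uniformly in the first quadrant,
  which contains~\eqref{eq:model}. Hence the graph is parametrized by
  $\rho\in(0,\infty)$, and we may move the contour in~\eqref{eq:inversion}
  onto it. Write $\omega(\rho)=\arg z$, so that $\omega(0+)=\pi/2$. Then
  \begin{equation}\label{eq:descent}
    \P(S>0)=\frac12+\frac1\pi\int_0^\infty e^{-\rho/2}\,d\omega(\rho)
    =\frac1{2\pi}\int_0^\infty\omega(\rho)e^{-\rho/2}\,d\rho .
  \end{equation}

  Let $\omega_0$ denote the function $\omega$ of the model case.
  By~\eqref{eq:model}, $\cot\omega_0=1/y-\cot y$, so $\omega_0$ decreases
  strictly from $\pi/2$ to $0$. We claim that $\omega\ge\omega_0$ in the
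  traceless case; by~\eqref{eq:descent}, this will finish the proof.

  Fix a point $z$ of the traceless graph, with parameter $\rho$ and argument
  $\omega$. We may assume that $\omega<\pi/2$. The ray of argument $\omega$
  meets~\eqref{eq:model} at exactly one point $t_0e^{i\omega}$, whose
  parameter we call $\rho_0$. We have $\im\kappa(te^{i\omega})>0$ for
  $0<t<t_0$, since this holds for small $t$. The same is true for $t<0$,
  where
  \[
    \im\kappa(te^{i\omega})=|t|\sin\omega-\arg(1+|t|e^{i\omega})>0 .
  \]
  As $\sum_i\im\kappa(\lambda_iz)=0$, some index must satisfy
  $\lambda_i|z|\ge t_0$. Now consider
  \[
    h(t)=\frac{\im\big(e^{-i\omega}\kappa(te^{i\omega})\big)}{\sin\omega}
    =\int_0^t\frac{s\,ds}{|1-se^{i\omega}|^2},\qquad t\in\R .
  \]
  This function is non-negative, and it is increasing on $[0,\infty)$.
  Therefore
  \[
    \rho=\sum_ih(\lambda_i|z|)\ge h(t_0)=\rho_0,
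  \]
  and so $\omega_0(\rho)\le\omega_0(\rho_0)=\omega$.
\end{proof}

We will use the lemma in its dual form.

\begin{corollary}\label{cor:isotropic}
  If $K>0$ and $\sigma(B)\ge\theta+1/K$, then there is a function $g$ with
  $0\le g\le K1_B$ and $\int g\,d\sigma=1$ that is orthogonal to all
  spherical harmonics of degree two.
\end{corollary}

\begin{proof}
  The functions satisfying the first two conditions form a weakly compact,
  convex set. If none of them satisfies the third, then by separation there
  is a traceless $Q$ such that $\int gQ\,d\sigma>0$ for all of them. But
  $B\cap\{Q\le0\}$ has measure at least $1/K$ by Lemma~\ref{lem:quadratic},
  and its normalized indicator gives a contradiction.
\end{proof}

\subsection{Choosing most of the basis}

For a function $F$ on $S^{m-1}$, where $m\ge3$, let $TF(x)$ be its mean over
the unit sphere of $x^\perp$. The operator $T$ annihilates the spherical
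harmonics of odd degree, and on those of degree $2j$ it has the eigenvalue
\begin{equation}\label{eq:funk}
  (-1)^j\prod_{i=1}^j\frac{2i-1}{m+2i-3}.
\end{equation}
This spectrum was used to control restrictions to hyperplanes by Klartag and
Regev~\cite{KR}, and then by Zakharov~\cite{Zak}. We will pick vectors one at
a time from the densities of Corollary~\ref{cor:isotropic}. They do not see
the eigenvalue $-1/(m-1)$, and so the errors are summable in $m$.

\begin{lemma}\label{lem:greedy}
  Let $K\ge1$, $k=\lceil250K^3\rceil$ and $n\ge k$. Suppose that
  $B,Y\subset S^{n-1}$ satisfy $\sigma(B)\ge\theta+2/K$ and
  $\sigma(Y)\le1/(32k)$. Then
  \[
    \P\big(X_1,\dots,X_{n-k}\in B\text{ and }X_{n-k+1},\dots,X_n\notin Y\big)
    \ge\tfrac12K^{-n}.
  \]
\end{lemma}

\begin{proof}
  For a subspace $E$ of dimension $m\ge k$, let $\sigma_E$ be the uniform
  measure on its unit sphere, and write $b_E=\sigma_E(B)$, $y_E=\sigma_E(Y)$
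  and $b=\sigma(B)$. Let $p(E)$ be the probability that a random orthonormal
  basis of $E$ has its first $m-k$ vectors in $B$ and its last $k$ vectors
  outside $Y$. Put $d_m=(m-1)^{-2}$ and
  \[
    \beta_m=k\prod_{j=k+1}^m(1+kd_j),\qquad
    \gamma_m=31K^3\sum_{j=k+1}^md_j .
  \]
  Since $\sum_{j>k}d_j\le2/k$, we have $\beta_m\le8k$ and $\gamma_m\le1/4$.
  We prove by induction on $m$ that
  \begin{equation}\label{eq:greedy}
    K^{m-k}p(E)\ge1-K^2(b_E-b)^2-\beta_my_E-\gamma_m .
  \end{equation}
  The lemma follows by taking $E=\R^n$.

  For $m=k$, \eqref{eq:greedy} follows from the union bound. Let $m>k$. We
  may assume that the right hand side is positive. Then $b_E\ge\theta+1/K$,
  so Corollary~\ref{cor:isotropic} provides a density $g$ on the sphere of
  $E$. Since $\|g\|^2\le K$ and $g$ has no component of degree two,
  \eqref{eq:funk} shows that every $F\in L_2(\sigma_E)$, with mean $\bar F$,
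  satisfies
  \[
    \Big|\int g\,(TF-\bar F)\,d\sigma_E\Big|\le3\sqrt K\,d_m\|F\|,\qquad
    \int g\,(TF-\bar F)^2\,d\sigma_E\le Kd_m\|F\|^2 .
  \]
  Write $E_x=E\cap x^\perp$. Taking $F=1_B$ and then $F=1_Y$, we get
  \begin{align*}
    \int g(x)(b_{E_x}-b)^2\,d\sigma_E(x)&\le(b_E-b)^2+7Kd_m,\\
    \int g(x)\,y_{E_x}\,d\sigma_E(x)&\le y_E+3d_m\sqrt{Ky_E}
      \le(1+kd_m)y_E+\frac{3Kd_m}k .
  \end{align*}
  On the other hand, conditioning on the first vector gives
  \[
    p(E)=\int_Bp(E_x)\,d\sigma_E(x)\ge\frac1K\int g(x)p(E_x)\,d\sigma_E(x).
  \]
  Insert the induction hypothesis for $E_x$ and the two preceding bounds.
  Since $7K^3+3K\beta_{m-1}/k\le31K^3$, we obtain~\eqref{eq:greedy}.
\end{proof}

\subsection{Completing the basis}

Lemma~\ref{lem:greedy} does not put the last $k$ vectors in $B$. After
smoothing, however, those vectors cost only a factor that is independent of
$n$, and such a factor disappears under the exponent $1/r$ of
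Theorem~\ref{thm:jensen}. In fact, we can place them in any set of constant
measure.

\begin{proposition}\label{prop:stable}
  For every $\epsilon\in(0,1)$ there exist $\eta>0$ and an integer $k\ge2$
  with the following property. Let $s>0$ and $n\ge n_0(\epsilon,s)$, and
  suppose that $A',A''\subset S^{n-1}$ satisfy
  \[
    \sigma(A')\ge\theta+\epsilon,\qquad N_{s/n}(1_{A'})\le\eta,\qquad
    \sigma(A'')\ge\tfrac13 .
  \]
  Then, with positive probability, $X_1,\dots,X_{n-k}\in A'$ and
  $X_{n-k+1},\dots,X_n\in A''$.
\end{proposition}

\begin{proof}
  Set
  \[
    K=4/\epsilon,\qquad k=\lceil250K^3\rceil,\qquad
    \nu=\tfrac13(8K)^{-5},\qquad R=2^{10}/\nu,
  \]
  and choose $\eta>0$ so that $R\eta\le\epsilon/2$ and $800R^2\eta\le\nu$.
  Let $\tau=s/n$, $u=P_\tau1_{A'}$ and $w=P_\tau1_{A''}$.

  By the spectral theorem,
  $\int_{A'}(1-u)\,d\sigma\le N_\tau(1_{A'})\le\eta$. Hence the set
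  $B=\{u\ge1-1/R\}$ has measure at least $\sigma(A')-R\eta\ge\theta+2/K$. On
  $B$ we have $u^R\ge1/4$.

  Next, there is $c=c(k,s)>0$ such that $Y=\{w<c\}$ has measure at most
  $1/(32k)$. This is trivial if $\sigma(A'')=1$. Otherwise, the Bakry--Ledoux
  bound and the Poincar\'e inequality give
  \[
    \Var\Phi^{-1}(w)\le\frac1{2\tau(n-1)}\le\frac1s .
  \]
  Since $\int w\,d\sigma\ge1/3$, we have $\sigma(w\ge1/6)\ge1/6$. Two
  applications of Chebyshev's inequality show that we may take
  $\Phi^{-1}(c)=\Phi^{-1}(1/6)-\sqrt{6/s}-\sqrt{32k/s}$.

  Let $f_a=1_{A'}$ for $a\le n-k$, and $f_a=1_{A''}$ for $a>n-k$. By
  Lemma~\ref{lem:greedy},
  \[
    \E\prod_a(P_\tau f_a)(X_a)^R\ge\tfrac12(4K)^{-n}c^{Rk}\ge(8K)^{-n}
  \]
  once $n$ is large in terms of $\epsilon$ and $s$. Since $n\le5r$, the main
  term in Theorem~\ref{thm:jensen} is at least $3\nu$. Also
  $\frac1n\sum_aN_\tau(f_a)\le\eta+k/n\le2\eta$ for large $n$, so each error
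  term is at most $\nu$. We conclude that $\E\prod_af_a(X_a)\ge\nu^r>0$.
\end{proof}

\subsection{Removing the assumption on sensitivity}

A basis-free set may oscillate at arbitrarily fine scales. We will remove the
oscillations by restricting to a subspace of bounded dimension and taking a
weak limit. Two lemmas are needed. For a bounded function $F$ of an
orthonormal pair, let $\langle F\rangle_E$ be its mean over the orthonormal
pairs in the subspace $E$.

\begin{lemma}\label{lem:halving}
  Let $A\subset S^{n-1}$ be basis-free, let $2\le M\le n$, and let $F_1,F_2$
  be functions of an orthonormal pair with values in $[-1,1]$. Then there is
  a subspace $E$ with $M\le\dim E<2M$ such that $A$ contains no orthonormal
  basis of $E$, and
  \[
    |\langle F_i\rangle_E-\langle F_i\rangle_{\R^n}|\le40/\sqrt M,
    \qquad i=1,2 .
  \]
\end{lemma}

\begin{proof}
  If $n<2M$, take $E=\R^n$. Otherwise, let $E'$ be the span of
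  $X_1,\dots,X_{\lfloor n/2\rfloor}$ and let $E''$ be the span of the other
  columns. Then $\langle F_i\rangle_{E'}$ is the conditional expectation,
  given $E'$, of the average of $F_i$ over $\lfloor n/4\rfloor$ disjoint
  pairs of the columns spanning $E'$. By Lemma~\ref{lem:bl}(b), its variance
  is at most $2/\lfloor n/4\rfloor\le16/n$. The same holds for $E''$. By
  Chebyshev's inequality, there is a splitting for which all four means are
  within $10/\sqrt n$ of their expectations.

  The set $A$ cannot contain both an orthonormal basis of $E'$ and one of
  $E''$. Keep a half of which it contains none, and repeat until the
  dimension falls below $2M$. Each step multiplies the dimension by at most
  $2/3$, so the total error is at most
  $10(2M)^{-1/2}\sum_{j\ge0}(2/3)^{j/2}\le40/\sqrt M$.
\end{proof}

For $0<\varphi\le\pi/2$, let $T_\varphi f(x)$ be the mean of $f$ over the
points at angle $\varphi$ from $x$; thus $T_{\pi/2}=T$. On $L_2(S^{m-1})$
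with $m\ge3$, these operators are self-adjoint, compact contractions
(see~\cite{DP}), and $T_\varphi\to I$ strongly as $\varphi\to0$. They also
satisfy
\begin{equation}\label{eq:almost-positive}
  \inr h{T_\varphi h}\ge-\frac{\|h\|^2}{m-1}.
\end{equation}
To see this, take unit vectors $z_1,\dots,z_m$ with pairwise angles $\varphi$
and expand $\E(\sum_ih(Uz_i))^2\ge0$, where $U$ is uniform on $O(m)$.

The product over a full basis is not weakly continuous, as the functions
$e^{ijQ}$ show when $Q$ is traceless and $j\to\infty$. It becomes so once one
vector is omitted. Results of this kind appear in~\cite{DP,CS}; we include
the short proof.

\begin{lemma}\label{lem:weak}
  Suppose that $f_j:S^{m-1}\to[0,1]$ converge weakly in $L_2$ to
  $u:S^{m-1}\to[0,1]$, and let $1\le\ell\le m-1$. Then
  $\prod_{a\le\ell}f_j(X_a)$ converges weakly to $\prod_{a\le\ell}u(X_a)$ in
  $L_2(O(m))$.
\end{lemma}

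\begin{proof}
  We use induction on $\ell$, the case $\ell=1$ being clear. Let $\ell\ge2$,
  so that $m\ge3$, and fix a continuous function $\psi$ on $O(m)$. It is
  enough to prove convergence against $\psi$ along a further subsequence of
  any given subsequence.

  Since $T$ is compact, $T(\chi(f_j-u))\to0$ in $L_2$ for every continuous
  $\chi$. After passing to a subsequence, this holds almost everywhere for
  all $\chi$ in a countable dense subset of $C(S^{m-1})$. Thus, for almost
  every $x$, we have $f_j\to u$ weakly on the sphere of $x^\perp$. By the
  induction hypothesis in that subspace,
  \[
    H_j(x)=\E\Big[\psi\prod_{a=2}^\ell f_j(X_a)\,\Big|\,X_1=x\Big]
  \]
  converges almost everywhere, and boundedly, to the corresponding function
  $H$ built from $u$. Therefore $\int f_jH_j\,d\sigma\to\int uH\,d\sigma$.
\end{proof}

We can now complete the proof of Theorem~\ref{thm:main}. The band shows that
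$\liminf m_n\ge\theta$. Suppose that $\limsup m_n>\theta$. By inner
regularity, there are $\epsilon\in(0,1)$ and compact basis-free sets
$A_j\subset S^{n_j-1}$, with $n_j\to\infty$, such that
$\sigma(A_j)\ge\theta+3\epsilon$. Take $\eta$ and $k$ from
Proposition~\ref{prop:stable}, and put $\delta=(\epsilon\eta)^2/8$. In every
dimension, write
\[
  D_\varphi(f)=\E\big(f(X_1)-f(X_1\cos\varphi+X_2\sin\varphi)\big)^2
  =2\inr f{(I-T_\varphi)f}.
\]

First we choose the scales. After passing to a subsequence,
$D_{1/\ell}(1_{A_j})$ has a limit $e_\ell$ as $j\to\infty$, for every integer
$\ell\ge1$. Let $e_*=\limsup_\ell e_\ell$, and fix $\varphi=1/\ell_0$ with
$e_{\ell_0}<e_*+\delta$. A diagonal argument gives a further subsequence and
angles $\varphi_j\to0$ with $D_{\varphi_j}(1_{A_j})\to e_*$. Thus, for all
large $j$,
\begin{equation}\label{eq:gap}
  D_\varphi(1_{A_j})-D_{\varphi_j}(1_{A_j})\le\delta .
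\end{equation}
Set $s=\eta(1-\cos\varphi)/2$, and then choose an integer
$M\ge\max\{3,n_0(\epsilon,s)\}$ so large that
\[
  \frac{40}{\sqrt M}+\frac2{M-1}\le\min\{\epsilon,\delta\}.
\]

Both $\sigma(A_j)$ and the left hand side of~\eqref{eq:gap} are means of
$[-1,1]$-valued functions of an orthonormal pair. Apply
Lemma~\ref{lem:halving} to these two functions. Along a subsequence, the
resulting subspaces all have the same dimension $m\in[M,2M)$. Identify them
isometrically with $\R^m$, and let $f_j$ be the restriction of $1_{A_j}$.
Then $f_j$ is the indicator of a basis-free subset of $S^{m-1}$, and
\begin{equation}\label{eq:restricted}
  \int f_j\,d\sigma\ge\theta+2\epsilon,\qquad
  2\inr{f_j}{(T_{\varphi_j}-T_\varphi)f_j}\le\delta+\frac{40}{\sqrt M}.
\end{equation}
Passing to a subsequence once more, we may assume that $f_j$ converges weakly
to some $u:S^{m-1}\to[0,1]$, and then $\int u\,d\sigma\ge\theta+2\epsilon$.

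Being basis-free means that
$\big(f_j(X_{m-1})+f_j(X_m)-1\big)\prod_{a\le m-2}f_j(X_a)\le0$ everywhere.
When this product is expanded, each term involves at most $m-1$ columns. By
Lemma~\ref{lem:weak},
\begin{equation}\label{eq:relaxed}
  \big(u(X_{m-1})+u(X_m)-1\big)\prod_{a\le m-2}u(X_a)\le0
  \qquad\text{almost surely.}
\end{equation}

Next we show that $u$ has small oscillation at angle $\varphi$. Since
$T_\varphi$ is compact, $\inr{f_j}{T_\varphi f_j}\to\inr u{T_\varphi u}$.
Since $T_{\varphi_j}u\to u$ in $L_2$, applying~\eqref{eq:almost-positive} to
$h=f_j-u$ gives
\[
  \liminf_j\,\inr{f_j}{T_{\varphi_j}f_j}\ge\|u\|^2-\frac1{m-1}.
\]
Together with~\eqref{eq:restricted}, these facts imply
$D_\varphi(u)\le2\delta$. By the layer-cake formula and the Cauchy--Schwarz
inequality, $\int_0^1D_\varphi(1_{\{u>\alpha\}})\,d\alpha\le\sqrt{2\delta}$.
So there is $\alpha\in(0,\epsilon)$ for which $A'=\{u>\alpha\}$ satisfies
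\[
  D_\varphi(1_{A'})\le\frac{\sqrt{2\delta}}\epsilon=\frac\eta2,\qquad
  \sigma(A')\ge\int u\,d\sigma-\alpha\ge\theta+\epsilon .
\]
The set $A''=\{u>1/2\}$ has measure at least
$2\int u\,d\sigma-1\ge2\theta-1>1/3$.

It remains to convert the bound on $D_\varphi(1_{A'})$ into a bound on the
sensitivity. Two points at angle $\varphi'\le\varphi$ are both at angle
$\varphi$ from some third point. Rotating such a triangle at random shows
that $D_{\varphi'}(1_{A'})\le2D_\varphi(1_{A'})\le\eta$. Now let $Z$ be
uniform on $S^{m-1}$, and let $Z'$ be drawn from the kernel of $P_{2s/m}$ at
$Z$. Then $\E\inr Z{Z'}=e^{-2s(m-1)/m}\ge1-2s$. By Markov's inequality, the
angle between $Z$ and $Z'$ exceeds $\varphi$ with probability at most
$2s/(1-\cos\varphi)=\eta$. Conditioning on this angle, we obtain
\[
  N_{s/m}(1_{A'})=\tfrac12\,\E\big(1_{A'}(Z)-1_{A'}(Z')\big)^2\le\eta .
\]

Proposition~\ref{prop:stable} therefore applies in dimension $m$. Since
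$k\ge2$, it shows that with positive probability every $u(X_a)$ is positive,
while $u(X_{m-1})$ and $u(X_m)$ both exceed $1/2$. This
contradicts~\eqref{eq:relaxed} and proves Theorem~\ref{thm:main}.\qed

\end{document}
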